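\documentclass[11pt,letterpaper,oneside]{amsart}
\usepackage[body={6in,9in}]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cH}{H}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Qpbar}{\overline{\Q}_p}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
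\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Genus two curves, cubic fields and Tate-Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bruin, Flynn and Shnidman: for each $r$, and for $100\%$ of the abelian surfaces $A$ in their family, a positive proportion of the quadratic twists $A_d$ have $\#\Sha(A_d)[3]\geq 3^r$. The proof uses neither real multiplication nor a bound on Mordell-Weil ranks. It rests on a criterion that holds for every abelian variety over $\Q$ containing $\Z/3\Z\times\mu_3$.
\end{abstract}

\maketitle

\section{Introduction}
Bruin, Flynn and Shnidman \cite{BFS} found a family of abelian surfaces whose quadratic twists often have large Tate-Shafarevich groups. We reprove their theorem by a single descent, whose global inputs are Dirichlet's unit theorem and the Davenport-Heilbronn count of cubic fields.

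\subsection{Results}
For $(a:b:c)\in\PP^2(\Q)$ outside a plane curve, let
\[C_{a,b,c}\colon y^2=G_1(x)^2+\lambda_1H_1(x)^3\]
be the genus two curve of \cite{BFS}; its coefficients are written out in Section~\ref{S:curves}. The two points with $H_1(x)=0$ and $y=G_1(x)$ determine a rational point $D_1$ of order $3$ on the Jacobian $J_{a,b,c}$. Put $A_{a,b,c}=J_{a,b,c}/\langle D_1\rangle$. Throughout, $d$ is a squarefree integer, and a subscript $d$ denotes the quadratic twist by $d$.

\begin{thm}[{\cite[Thm.\ 1.2]{BFS}}]\label{T:main}
Let $r\geq0$. For $100\%$ of the points $(a:b:c)\in\PP^2(\Q)$, ordered by height, the surface $A=A_{a,b,c}$ has
\[\liminf_{X\to\infty}\frac{\#\{|d|\leq X:\#\Sha(A_d)[3]\geq3^r\}}{\#\{|d|\leq X\}}>0.\]
\end{thm}

\begin{rmk}
The Jacobian also has a subgroup $\langle D_2\rangle\simeq\mu_3$. Our proof covers the quotients $B_{a,b,c}=J_{a,b,c}/\langle D_2\rangle$ too; see Remark~\ref{R:B}.
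\end{rmk}

Theorem~\ref{T:main} gives cases of a conjecture of Bhargava, Klagsbrun, Lemke Oliver and Shnidman \cite[Conj.\ 1.1]{BKLOS2}. Those authors treated elliptic curves with two independent $3$-isogenies, and Shnidman \cite{Shn} carried the method over to varieties with real multiplication. Later, Shnidman and Weiss \cite{SW} obtained elements of any prime order, for $\gg X/\log X$ twists of suitable modular abelian varieties. These arguments, like that of \cite{BFS}, compare a large Selmer group with a bound on the rank.

We deduce Theorem~\ref{T:main} from a criterion in which the rank plays no part. Let $J/\Q$ be an abelian variety with a subgroup $\Sigma=\Z/3\Z\times\mu_3$. At a prime $p>3$ of split toric reduction, $J$ is uniformized by a split torus. Let $\Sigma_p\subset\Sigma$ consist of the points that come from torsion points of this torus. We call $p$ a \emph{$\mu$-prime} if $\Sigma_p$ is the factor $\mu_3$, and a \emph{diagonal prime} if $\Sigma_p$ has order $3$ and is neither of the two factors.

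\begin{thm}\label{T:criterion}
Suppose that $(J,\Sigma)$ has at least $n$ $\mu$-primes and at least $n$ diagonal primes, and let $A=J/(\Z/3\Z)$. Then $\dim_{\FF_3}\Sha(A_d)[3]\geq2n-1$ for a set of $d$ of positive lower density.
\end{thm}

\subsection{Methods and outline}
The proof in \cite{BFS} begins by showing, through the Burkhardt quartic and a formula for the $(3,3)$-isogeny, that $J_{a,b,c}$ has multiplication by $\sqrt3$. It goes on to classify reduction types, compute Tamagawa ratios, and control the prime $3$ by a parity argument. It then applies Poitou-Tate duality, the Selmer and rank statistics of \cite{BKLOS1,Shn}, and an Erd\H{o}s-Kac theorem.

We work instead with $J'=J/\Sigma$, and never need to know that $J'\simeq J$. The Kummer map of $J_d\to J'_d$ sends a rational point to a pair of classes $(\xi,\eta)$, one for each factor of $\Sigma$. At a $\mu$-prime the local condition is $\xi=0$, and at a diagonal prime it is $\xi=\eta$. Neither condition restricts $\eta$ taken alone, so $S$-units of $\Q(\sqrt d)$ give many Selmer classes for $A_d\to J'_d$. The pairs $(\xi,\eta)$ are strongly restricted, however: counting cubic fields shows that there are often at most three of them. Most of the $S$-units therefore survive in $\Sha(A_d)$.

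Section~\ref{S:curves} gives the equations. In Section~\ref{S:reduction} we obtain both kinds of primes from one degeneration, two lines meeting in three points. Section~\ref{S:kummer} determines the local conditions, and Section~\ref{S:twists} contains the proofs of both theorems.

The polynomials, and the idea of using primes that divide the quantities $a$ and $t$ below, are taken from \cite{BFS}. No theorem of that paper is used. In particular, we neither use nor reprove the moduli interpretation \cite[Thm.\ 1.1]{BFS}. (For an individual curve, the longer argument there gives $2n$ where we get $2n-1$.) Playing two isogenies against each other goes back to Cassels \cite{Cas}; see also Fisher \cite{Fis}. Our count of cubic fields is a variant over $\Q$ of the averages in \cite{BKLOS1,Kla}.

\section{Genus two curves with two subgroups of order three}\label{S:curves}
Let $G$ and $H$ be binary forms of degrees $3$ and $2$, written in an affine coordinate $x$, and suppose that the sextic form $G^2+\lambda H^3$ is squarefree. On the curve $y^2=G^2+\lambda H^3$, let $D(G,H)$ be the class of the divisor $\{H=0,\ y=G\}$ minus the canonical class. The divisor of $y-G$ shows that $3D(G,H)=0$. Since $G$ and $H$ are coprime, $\{H=0,\ y=G\}$ is not a fiber of $x$, so $D(G,H)$ has order $3$.

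The line $c=0$ has density zero, so we scale to $c=1$ and let $a,b\in\Q$. With $\zeta$ a primitive cube root of unity, put
\begin{gather*}
Q(a,b)=a^2+ab+b^2-4a-2b+1,\qquad t=Q(a,\zeta b)\,Q(a,\zeta^2b),\\
q=(a-b)^2-4a+b+1,\qquad e=a-1,\qquad z=x+a^2-3a+1-be.
\end{gather*}
After setting $c=1$ and replacing $x$ by $1/x$, the forms in \cite[\S3]{BFS} become
\begin{align*}
\lambda_1&=4at,\qquad H_1=-x^2-qx+beq,\\
G_1&=-a(q+6b)x^3-q\big((2a+b-1)q+9ab\big)x^2\\
&\qquad-eq(q^2-3b^2q-9ab^2)x+be^2q^2(a^2-4a+1-b^2),\\[4pt]
\lambda_2&=-4Q(a,b)\,t,\qquad H_2=z^2-z+1-3a,\\
G_2&=(a^3-6a^2+3a+1-b^3)(z+1)(2z^2-5z+2-9a)\\
&\qquad+9a\big(z^3+(6-9a)z+3a^3-15a^2+12a-2\big).
\end{align*}
We need three identities in $\Z[a,b,x]$, each checked by multiplying out. The first is the relation with which the family is presented in \cite{BFS}.
\begin{gather}
-27(G_1^2+\lambda_1H_1^3)=q^2(G_2^2+\lambda_2H_2^3),\label{E:two}\\
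G_1\equiv q^2(1-b)(x+b)(x+b+1)\pmod{a},\label{E:line}\\
G_2\equiv3(z-a+b)(z-a-2b)\big((2-a-2b)z+2a+b-1-3ab\big)\pmod{Q(a,b)}.\label{E:conic}
\end{gather}

When $G_1^2+\lambda_1H_1^3$ is squarefree, \eqref{E:two} gives two points of order $3$ on $J=J_{a,b,1}$, namely
\[D_1=D(G_1,H_1)\quad\text{and}\quad D_2=D\big(qG_2/\sqrt{-27},\,H_2\big).\]
The first is rational. The second is defined over $\Q(\sqrt{-3})$ and is negated by conjugation. So they generate a subgroup $\Sigma=\Z/3\Z\times\mu_3$.

\section{Tri-nodal reduction}\label{S:reduction}
An abelian variety $J/\Q_p$ has \emph{split toric reduction} if the identity component of the special fiber of its N\'eron model is a split torus. The uniformization theorem of Mumford and Raynaud (\cite[\S1]{BL}, \cite[Ch.\ III]{FC}) then gives an isomorphism of Galois modules
\[J(\Qpbar)\simeq\TT(\Qpbar)/\Lambda,\]
where $\TT$ is a split torus and $\Lambda\subset\TT(\Q_p)$ is a lattice. For $F/\Q_p$ finite, it identifies $\TT(\sO_F)$ with the group of points of $J(F)$ that reduce to the identity component. In particular $\TT_{\mathrm{tors}}$ embeds in $J$. For a finite Galois-stable subgroup $\Sigma$, we put $\Sigma_p=\Sigma\cap\TT_{\mathrm{tors}}$. If $\Sigma\subset J(F)$, this is the kernel of the map from $\Sigma$ to the component group $\Phi$ over $F$.

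\begin{defn}
Let $p>3$. A triple $(G,H,\lambda)$ over $\Z_p$ is \emph{tri-nodal} if $v_p(\lambda)=1$ and $G$ has three simple roots in $\PP^1(\FF_p)$, none of which is a root of $H$.
\end{defn}

The degree computation in the next lemma is the simplest case of the one in \cite[\S5.1]{BFS}.

\begin{lemma}\label{L:trinodal}
Let $(G,H,\lambda)$ be tri-nodal. Then $y^2=G^2+\lambda H^3$ is a smooth curve of genus two, and its Jacobian has split toric reduction, with $\Phi\simeq\Z/3\Z$ over every unramified extension of $\Q_p$. If
\[G^2+\lambda H^3=G'^2+\lambda'H'^3\]
over $\Z_p$ with $p\mid\lambda'$, then $D(G',H')$ has non-zero image in $\Phi$. In particular, so does $D(G,H)$.
\end{lemma}

\begin{proof}
Let $\sC$ be the double cover of $\PP^1_{\Z_p}$ given by the equation. Its special fiber consists of the two lines $y=\pm G$, which cross at three rational points. Near each of these, $\sC$ has the equation $(y-G)(y+G)=p\cdot(\text{unit})$. Hence $\sC$ is regular and its generic fiber is smooth.

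We apply Raynaud's description of the N\'eron model \cite[\S\S9.2, 9.5, 9.6]{BLR}. The identity component of its special fiber classifies line bundles of degree $0$ on both lines. These are given by gluing constants at the three nodes, so it is the split torus $\Gm^3/\Gm$. The group $\Phi$ is the group of bidegrees $(k,-k)$ modulo the bidegrees $\pm(3,-3)$ of the two lines, so it has order $3$.

If $H'$ vanished at a node, then $y^2-G'^2-\lambda'H'^3$ would lie in the square of the maximal ideal there, contradicting regularity. So the divisor $\{H'=0,\ y=G'\}$ on $\sC$ is finite and flat of degree $2$ over $\Z_p$ and avoids the nodes. As $G'\equiv\pm G\pmod p$, it meets only one of the lines. A fiber of $x$ has degree $1$ on each line. Thus $D(G',H')$ has bidegree $\pm(1,-1)$.
\end{proof}

\begin{prop}\label{P:primes}
For each prime $p>3$ there is a set $E_p\subset(\Z/p^2\Z)^2$ of size $p^3+O(p^2)$ with the following property. If $a,b\in\Q$ are $p$-integral and $(a,b)$ reduces into $E_p$, then $C_{a,b,1}$ is smooth of genus two, and
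\begin{enumerate}
\item $p$ is a $\mu$-prime if $p\equiv2\pmod3$;
\item $p$ is a diagonal prime if $p\equiv1\pmod3$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Define $E_p$ by $v_p(a)=1$ and $b\not\equiv0,1\pmod p$. Then $q\equiv b^2+b+1$ and $t\equiv q^2$ are units, so $v_p(\lambda_1)=1$. By \eqref{E:line}, the cubic form $G_1$ has the simple roots $-b$, $-b-1$, $\infty$ modulo $p$. The values of $H_1$ at these roots are $-b^2$, $-b$, $-1$. Hence $(G_1,H_1,\lambda_1)$ is tri-nodal.

By Lemma~\ref{L:trinodal}, the map $\Sigma\to\Phi\simeq\Z/3\Z$ over $\Q_p(\zeta)$ is non-zero, so $\Sigma_p$ has order $3$. Galois acts on $\Sigma_p\subset\TT[3]$ through the cyclotomic character, which is non-trivial because $p\equiv2\pmod3$. Therefore $\Sigma_p=\langle D_2\rangle$.

(2) Here $\zeta\in\Z_p$. Let $\Gamma$ be the affine conic $Q(a,\zeta b)=0$ over $\FF_p$. Since
\[4Q(a,b)=(a+2b-2)^2+3(a-2)^2-12,\]
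it is non-degenerate and has $p+O(1)$ points. As a polynomial in $z$, the form $G_2$ depends only on $a$ and $b^3$. So \eqref{E:conic}, with $\zeta b$ in place of $b$, shows that $G_2$ splits into linear factors at every point of $\Gamma(\FF_p)$. Consider
\[P(a,b)=q\cdot Q(a,b)\,Q(a,\zeta^2b)\cdot\disc(G_2)\cdot\Res(G_2,H_2).\]
At the point $(3,\zeta^2)\in\Gamma$ we have $q^2=-27$ and $Q(a,b)=Q(a,\zeta^2b)=-3$, while
\[G_2=-9(z+1)(z-2)(z-5),\qquad H_2=z^2-z-8.\]
The values of $H_2$ at the three roots are $-6$, $-6$, $12$. Thus $P\neq0$ at this point, and by B\'ezout's theorem $P$ has only $O(1)$ zeros on $\Gamma$.

Define $E_p$ by $v_p(Q(a,\zeta b))=1$ and $p\nmid P(a,b)$. As $\Gamma$ is smooth, each point of $\Gamma(\FF_p)$ with $P\neq0$ has $p^2-p$ lifts in $E_p$, so $E_p$ has the stated size. On $E_p$, the triple $(G_2,H_2,\lambda_2)$ is tri-nodal and $p\mid\lambda_1$. Since $q/\sqrt{-27}\in\Z_p^\times$, the identity \eqref{E:two} lets us apply Lemma~\ref{L:trinodal} to both $D_1$ and $D_2$. Both have non-zero image in $\Phi\simeq\Z/3\Z$, so $\Sigma_p$ has order $3$ and contains neither.
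\end{proof}

\section{Local Kummer images}\label{S:kummer}
The following lemma is familiar for Tate curves; see for instance \cite[\S4]{MS}.

\begin{lemma}\label{L:kummer}
Let $J/\Q_p$ have split toric reduction, and let $\Sigma$ be a finite Galois-stable subgroup. The Kummer map $(J/\Sigma)(\Q_p)\to\cH^1(\Q_p,\Sigma)$ has the same image as $\cH^1(\Q_p,\Sigma_p)\to\cH^1(\Q_p,\Sigma)$.
\end{lemma}

\begin{proof}
Let $\TT'$ be the split torus $\TT/\Sigma_p$, and let $\widetilde\Lambda$ be the preimage of $\Sigma$ in $\TT(\Qpbar)$. Then $(J/\Sigma)(\Qpbar)=\TT'(\Qpbar)/\Lambda'$ with $\Lambda'=\widetilde\Lambda/\Sigma_p$. The torsion subgroup of $\widetilde\Lambda$ is $\Sigma_p$, so $\Lambda'$ is torsion-free. Galois fixes its finite index subgroup $\Lambda$, and hence acts trivially on it. It follows that $\cH^1(\Q_p,\Lambda')=0$, so $\TT'(\Q_p)$ surjects onto $(J/\Sigma)(\Q_p)$. On $\TT'(\Q_p)$, the Kummer map is the composite
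\[\TT'(\Q_p)\to\cH^1(\Q_p,\Sigma_p)\to\cH^1(\Q_p,\Sigma).\]
The first arrow is onto, because $\cH^1(\Q_p,\TT)=0$ by Hilbert's Theorem 90.
\end{proof}

At the other primes we use two standard facts \cite[Ch.\ I, \S\S2--3]{Mil}. First, at a prime of good reduction not dividing $\#\Sigma$, the Kummer image is the group of unramified classes. Second, let $M_d$ be the twist of $\Z/3\Z$ by the character of $\Q(\sqrt d)$, so that the corresponding twist of $\mu_3$ is $M_{-3d}$. Local duality and the Euler characteristic formula give
\begin{equation}\label{E:euler}
\#\cH^1(\Q_p,M_d)=\#\cH^1(\Q_p,M_{-3d})=|3|_p^{-1}\cdot\#\cH^0(\Q_p,M_d)\cdot\#\cH^0(\Q_p,M_{-3d}).
\end{equation}
So both groups $\cH^1$ vanish if $p\mid d$ and $p\neq3$, and both have order $3$ if $p=3$ and $d\equiv2\pmod3$. They also vanish at the real place.

\section{Quadratic twists and cubic fields}\label{S:twists}
Let $Z$ be a finite set of places containing $2$, $3$ and $\infty$. By a \emph{family} we mean the set of all squarefree $d$ with a prescribed class in $\Q_v^\times/\Q_v^{\times2}$ for each $v\in Z$. Every family has positive density. For $S\subset Z$, put
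\[U(d,S)=\{\xi\in\cH^1(\Q,M_d):\xi\text{ is unramified outside }Z\text{ and trivial at each }v\in S\}.\]

\begin{prop}\label{P:average}
As $d$ runs through a family $\sD$, ordered by $|d|$, the average of $\#U(d,S)$ is
\[1+\prod_{v\in S}\frac1{\#\cH^0(\Q_v,M_d)}\prod_{v\in Z\setminus S}\frac{\#\cH^1(\Q_v,M_d)}{\#\cH^0(\Q_v,M_d)}.\]
\end{prop}

We postpone the proof, and first derive the criterion.

\begin{proof}[Proof of Theorem $\ref{T:criterion}$]
Let $S$ be a set of $n$ $\mu$-primes and $T$ a set of $n$ diagonal primes. Let $Z$ consist of $2$, $3$, $\infty$ and the primes of bad reduction. Fix a family $\sD$ whose members are positive, congruent to $2$ modulo $3$, squares in $\Q_p$ for $p\in S\cup T$, and divisible by all the remaining primes of $Z$.

Put $J'=J/\Sigma$. For $d\in\sD$, consider the Kummer map
\[\delta\colon J'_d(\Q)\to\cH^1(\Q,M_d)\oplus\cH^1(\Q,M_{-3d}),\]
and let $L_v$ be the image of its analogue over $\Q_v$. Since $J_d\simeq J$ over $\Q_p$ for $p\in S\cup T$, Section~\ref{S:kummer} gives the following.
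\begin{itemize}
\item For $p\in S$, we have $L_p=0\oplus\cH^1(\Q_p,M_{-3d})$.
\item For $p\in T$, the group $L_p$ is the graph of an isomorphism between the two summands, because $\Sigma_p$ projects isomorphically onto both factors of $\Sigma$.
\item For $p\notin Z$, the group $L_p$ consists of the unramified classes. (If $p\mid d$, both summands vanish.)
\item At the other places of $Z$, apart from $3$, both summands vanish.
\end{itemize}
The Kummer map of the $3$-isogeny $A_d\to J'_d$ is the second component $\pr_2\circ\,\delta$. The Selmer group $\Sel_d$ of this isogeny thus consists of the classes in $\cH^1(\Q,M_{-3d})$ that lie in $\pr_2(L_v)$ for all $v$, and
\begin{equation}\label{E:descent}
\Sel_d/\pr_2(\im\delta)\hookrightarrow\Sha(A_d)[3].
\end{equation}

\emph{The Selmer group is large.} The $2n$ primes of $S\cup T$ split in the real quadratic field $K=\Q(\sqrt d)$. By Dirichlet's theorem, the group $W$ of $(S\cup T)$-units of norm $1$ in $K$ has rank $(4n+1)-2n=2n+1$. The norm one torus of $K$ has $3$-torsion $M_{-3d}$, and a cube root in $K$ of an element of $W$ lies in $W$. Kummer theory on this torus therefore embeds $W/W^3$ in $\cH^1(\Q,M_{-3d})$. These classes are unramified outside $Z$, so by the list above they satisfy every local condition, except possibly at $3$. Those that are trivial at $3$ form a subgroup of index at most $3$, by \eqref{E:euler}. Hence $\dim_{\FF_3}\Sel_d\geq2n$ for every $d\in\sD$.

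\emph{The image of $\delta$ is often small.} Let $(\xi,\eta)\in\im\delta$. The conditions at $S$ give $\xi\in U(d,S)$. If $\xi=0$, the conditions at $T$ give $\eta\in U(-3d,T)$. Therefore
\[\#\im\delta\leq\#U(d,S)\cdot\#U(-3d,T).\]
Apply Proposition~\ref{P:average} to the families $\sD$ and $-3\sD$. By \eqref{E:euler}, the local factors and the averages are as follows.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|ccccc|c|}\hline
&p\in S&p\in T&3&\infty&\text{other }v\in Z&\text{average size}\\\hline
U(d,S)&\frac13&3&3&\frac13&1&2\\
U(-3d,T)&3&\frac13&3&1&1&4\\\hline
\end{array}\]
Both sizes are powers of $3$. So the $d\in\sD$ with $\#U(d,S)\geq3$ have relative upper density at most $\frac{2-1}{3-1}=\frac12$, and those with $\#U(-3d,T)\geq9$ have relative upper density at most $\frac{4-1}{9-1}=\frac38$. The remaining $d$ have lower density at least $\frac18$ in $\sD$. For them $\#\im\delta\leq3$, and \eqref{E:descent} gives $\dim_{\FF_3}\Sha(A_d)[3]\geq2n-1$.
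\end{proof}

Proposition~\ref{P:average} is a translation of the following classical count. We write $\disc_p$ for the discriminant of an \'etale $\Q_p$-algebra, as a power of $p$.

\begin{thm}[Davenport-Heilbronn \cite{DH}; see {\cite[Thm.\ 8]{BST}}]\label{T:DH}
For each $v\in Z$, fix an \'etale cubic $\Q_v$-algebra $R_v$. Consider the cubic fields $F$, up to isomorphism, that have $F\otimes\Q_v\simeq R_v$ for $v\in Z$ and are not totally ramified at any $p\notin Z$. The number of these with $|\disc F|<X$ is asymptotic to
\[\frac X2\prod_{v\in Z}\frac1{\#\Aut R_v}\prod_{p\in Z}\frac{1-p^{-1}}{\disc_pR_p}\prod_{p\notin Z}(1-p^{-2}).\]
\end{thm}

\begin{proof}[Proof of Proposition $\ref{P:average}$]
Let $k$ be $\Q$ or $\Q_v$. A cocycle with values in $M_d$ is the same as a homomorphism from the Galois group of $k$ to $S_3=\Z/3\Z\rtimes\{\pm1\}$ lifting the character of $k(\sqrt d)$. So the sets $\{\pm\xi\}\subset\cH^1(k,M_d)$ correspond to the \'etale cubic $k$-algebras $R$ of discriminant $d$ modulo squares, and $\Aut R$ is the stabilizer of the cocycle under conjugation by $S_3$. Each class contains $3/\#\cH^0(k,M_d)$ cocycles. For a finite subgroup $V\subset\cH^1(k,M_d)$, the orbit-stabilizer formula gives
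\begin{equation}\label{E:mass}
\sum_{R\in V/\pm1}\frac2{\#\Aut R}=\frac{\#V}{\#\cH^0(k,M_d)}.
\end{equation}
A class is non-zero exactly when $R$ is a field. It is unramified at $p$ exactly when inertia fixes one of the three geometric points of $R$, that is, when $p$ is not totally ramified.

Now fix $R_v$ for $v\in Z$, with discriminants in the square classes that define $\sD$. A field $F$ as in Theorem~\ref{T:DH} has quadratic resolvent $K=\Q(\sqrt d)$ for some $d\in\sD$, and $\disc F$ and $\disc K$ have the same valuation at every $p\notin Z$. (The value $d=1$ accounts for finitely many $F$ and can be ignored.) Thus the number of such $F$ with $|\disc K|<X$ is asymptotic to
\[\frac{\gamma X}2\prod_{v\in Z}\frac1{\#\Aut R_v},\qquad\text{where }\gamma=\prod_{p\in Z}\frac{1-p^{-1}}{\disc_p(K\otimes\Q_p)}\prod_{p\notin Z}(1-p^{-2}).\]
Both $\gamma$ and $(\disc K)/d$ are constant on $\sD$. The usual count of squarefree integers in residue classes shows that the number of $d\in\sD$ with $|\disc K|<X$ is asymptotic to $2^{-\#Z}\gamma X$. So there are on average $\frac12\prod_{v\in Z}(2/\#\Aut R_v)$ such fields for each $d$.

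Sum this over all choices of the $R_v$, using \eqref{E:mass} with $V=0$ for $v\in S$ and $V=\cH^1(\Q_v,M_d)$ for $v\in Z\setminus S$. The result is the average of $\frac12(\#U(d,S)-1)$, and the formula follows.
\end{proof}

It remains to see that almost every curve has enough primes of each kind. Tur\'an's second moment argument suffices for this.

\begin{proof}[Proof of Theorem $\ref{T:main}$]
Choose $n$ with $2n-1\geq r$. Say that a point $(a:b:c)$, written in coprime integers, \emph{meets} $E_p$ if $p\nmid c$ and $(a/c,b/c)$ reduces into the set $E_p$ of Proposition~\ref{P:primes}. By M\"obius inversion, the points of $\PP^2(\Q)$ ordered by height are equidistributed in $\PP^2(\Z/N\Z)$ for each fixed $N$. So the points that meet $E_p$ have density
\[\rho_p=\frac{\#E_p}{p^2(p^2+p+1)}=\frac1p+O(p^{-2}),\]
and any finitely many of these events are independent, by the Chinese remainder theorem.

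Fix $i\in\{1,2\}$ and a finite set of primes $p>3$ with $p\equiv i\pmod3$. The number of these $p$ for which a point meets $E_p$ has limiting mean $m=\sum\rho_p$ and variance at most $m$. If $m>n$, Chebyshev's inequality shows that this number is less than $n$ on a set of density at most $m/(m-n)^2$. Since $\sum_{p\equiv i\,(3)}1/p$ diverges, we can make $m$ as large as we like.

By Proposition~\ref{P:primes}, it follows that $100\%$ of points give a smooth curve with at least $n$ $\mu$-primes and at least $n$ diagonal primes. Theorem~\ref{T:criterion} applies to each of them.
\end{proof}

\begin{rmk}\label{R:B}
To treat $B=J/\langle D_2\rangle$, apply Theorem~\ref{T:criterion} to the Jacobian $J_{-3}$ of $y^2=G_2^2+\lambda_2H_2^3$. On it, $D_2$ is rational and $\langle D_1\rangle\simeq\mu_3$. The primes of Proposition~\ref{P:primes}(2) are still diagonal. For $p\equiv2\pmod3$, repeat the count in part (2) with the conic $Q(a,b)=0$, the polynomial $P=t\disc(G_2)\Res(G_2,H_2)$, and the point $(3,1)$, where $t=9$. This gives $p^3+O(p^2)$ classes on which $(G_2,H_2,\lambda_2)$ is tri-nodal, and on these $p$ is a $\mu$-prime for $J_{-3}$, as in part (1). So the conclusion of Theorem~\ref{T:main} holds for $B_{-3}$. It then holds for $B$, since twisting by $-3$ changes $|d|$ by a factor of $3$.
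\end{rmk}

\begin{example}
For $(a:b:c)=(10:2:1)$ we have $q=3^3$, $Q(a,b)=3^4$ and $t=3^2\cdot7\cdot43$. The proof of Proposition~\ref{P:primes} shows that $5$ is a $\mu$-prime. It also shows that $7$ is a diagonal prime, as $(a,b)$ reduces modulo $7$ to the point $(3,\zeta^2)$ used there. Hence $A=A_{10,2,1}$ has $\Sha(A_d)[3]\neq0$ for a positive proportion of $d$.
\end{example}

\end{document}
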